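# A short proof of the Arsénio–Masmoudi averaging lemma in Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the general velocity averaging theorems of Arsénio and Masmoudi for $v\cdot\nabla_xf=g$ in Besov spaces built on $L^r_xL^p_v$. It rests on one time-integrated estimate for free transport between Lebesgue spaces. The fundamental theorem of calculus, Chebyshev's inequality and scaling then give the result. No interpolation of Besov spaces and no paraproducts are needed. The proof also removes several of the original hypotheses.

## 1. The theorem

### Notation

Let $x,v\in\mathbb R^D$, $D\ge1$. Fix smooth radial functions $\psi,\varphi$, supported in $\{|\xi|\le1\}$ and $\{1/2\le|\xi|\le2\}$ respectively, with $\psi+\sum_{k\ge0}\varphi(2^{-k}\cdot)=1$. Let $P_{-1}$ and $P_k$ ($k\ge0$) be the Fourier multipliers in $x$ with symbols $\psi$ and $\varphi(2^{-k}\cdot)$. Let $Q_l$ ($l\ge-1$) be the same multipliers in $v$. The *spectrum* of a distribution is the support of its Fourier transform.

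Write $\|h\|_{r,p}=\|h\|_{L^r_x(L^p_v)}$. For tempered distributions $u(x)$ and $h(x,v)$, set
$$
\|u\|_{B^s_{p,q}}=\big\|2^{ks}\|P_ku\|_p\big\|_{\ell^q_k},\qquad
\|h\|_{X^\sigma_{r,p,q}}=\big\|2^{l\sigma}\|Q_lh\|_{r,p}\big\|_{\ell^q_l},\qquad
\|h\|_{B^{a,\sigma}_{r,p,q}}=\big\|2^{ka}\|P_kh\|_{X^\sigma_{r,p,q}}\big\|_{\ell^q_k}.
$$
Up to constant weights on the lowest blocks, these are the norms of [AM], where $X^\sigma_{r,p,q}$ is called $\widetilde L^r_xB^\sigma_{p,q}$.

Fix $\phi\in\mathcal S(\mathbb R^D)$. The velocity average $\rho_h=\int h\phi\,dv$ is defined by $\langle\rho_h,u\rangle=\langle h,u\otimes\phi\rangle$. Implicit constants depend only on the fixed parameters and cutoffs.

**Theorem 1.** *For $i=0,1$, let $1\le r_i\le p_i\le r_i'\le\infty$ and $1\le q_i\le\infty$. Let $a,b,\alpha,\beta\in\mathbb R$ and put*
$$
d_i=D\Big(\frac1{r_i}-\frac1{p_i}\Big),\qquad
\mu=\alpha+1-\frac1{r_0}+d_0,\qquad
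\nu=\frac1{r_1}-d_1-\beta .
$$
*Assume $\mu>0$. Let $f\in B^{a,\alpha}_{r_0,p_0,q_0}$ and $g\in B^{b,\beta}_{r_1,p_1,q_1}$ satisfy $v\cdot\nabla_xf=g$ in the sense of distributions. Write $\|f\|$ and $\|g\|$ for their norms in these spaces.*

**(a)** *Suppose $\nu>0$. Put $\theta=\mu/(\mu+\nu)$ and*
$$
\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad
\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1},\qquad
s=(1-\theta)(a-d_0)+\theta(1+b-d_1).
$$
*If $q\le p$ or $p_0=p_1$, then for every $\chi\in C_c^\infty(\mathbb R^D_x)$,*
$$\|\chi\rho_f\|_{B^s_{p,q}}\lesssim\|f\|+\|g\|.$$
*If moreover $p\ge r_0$, one may take $\chi\equiv1$.*

*In the next two parts, $(r_i,p_i,q_i,d_i)=(r,p,q,d)$ for $i=0,1$.*

**(b)** *If $\nu<0$, or if $\nu=0$ and $q=1$, then for every $M\in\mathbb R$,*
$$\|\rho_f\|_{B^{1+b-d}_{p,q}}\lesssim\|P_{-1}f\|_{X^{-M}_{r,p,q}}+\|g\|.$$

**(c)** *If $\nu=0$, then for every $\delta>0$,*
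$$\|\rho_f\|_{B^{1+b-d-\delta}_{p,q}}\lesssim\|f\|+\|g\|.$$

### Previous results

The classical averaging lemmas are due to Golse, Lions, Perthame and Sentis [GLPS] and to DiPerna, Lions and Meyer [DLM]. Jabin and Perthame [JP] exploited velocity regularity. Westdickenberg [W] and Jabin and Vega [JV] studied mixed integrability.

The general statements in the present scale are due to Arsénio and Masmoudi [AM]. In the numbering of the arXiv version, they are the following cases of Theorem 1.

- **Theorem 3.7**, their most general result, is (a) with the extra assumptions that $q_0,q_1<\infty$, that $q=p$, and that either $d_1<2/r_1-1$ or $r_1=p_1=2$.
- **Theorem 3.6** is (a)–(c) with equal exponents, $q<\infty$, $b\ge a-1$ and $d<2/r-1$. The last condition implies $p<r'$. Here $\mu+\nu=1+\alpha-\beta$ and $s=a-d+\theta(1+b-a)$.
- **Theorem 3.5** is (a)–(c) with equal exponents, $r=p=2$ and $b\ge a-1$.

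One printed estimate needs correcting. In case (b), Theorems 3.5 and 3.6 have $P_{-1}Q_{-1}f$ in place of $P_{-1}f$. That inequality is false, as Section 5 shows. The proofs in [AM] truncate $f$ in the $x$-frequency only, and (b) implies what they establish. The regularity conclusion is unchanged.

Theorems 3.1–3.4 of [AM] are variants with $r=1$ and $\phi\equiv1$. The appendix derives them by the same argument.

To my knowledge, the original proof is the only previous proof of Theorems 3.6 and 3.7. The energy and commutator methods [AL, JLT, Z] give short proofs of averaging lemmas whose conclusions are in $L^2$-based spaces. The paper [AM2] studies when half a derivative is gained. The $L^p$ estimates of [Z, N] concern transfer of regularity for $f$ itself. These results do not cover the range above.

### What is new

The proof of Theorem 3.7 in [AM] passes through Proposition 4.1 and seven lemmas (6.1, 6.3–6.7 and A.1). Four changes remove most of that work.

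1. **We integrate the norm of the free flow in time.** One operator then serves for both $f$ and $g$, and its $L^2$ bound is Plancherel's theorem. This replaces two families of multipliers and the computation of their Besov norms.
2. **We interpolate before velocity regularity enters.** One use of Riesz–Thorin replaces the complex and real interpolation of the spaces $X^\sigma_{r,p,q}$ and the Lorentz estimates in time.
3. **We keep the weight $\phi$ in the kernel.** This makes paraproducts unnecessary. It also removes the singularity at $t=0$, and with it the hypothesis $d_1<2/r_1-1$.
4. **We work at unit spatial frequency, with slowly varying majorants.** Different exponents for $f$ and $g$ are then handled by Chebyshev's inequality, in place of the *espaces de moyennes* theorem.

Several ideas are borrowed. From [AM] we keep Duhamel's formula, the link between time and velocity frequency, and the two endpoints $L^1_xL^p_v$ and $L^2_{x,v}$. The dispersive bound goes back to [BaD, CP]. The $L^2$ computation is the trace argument used by Bouchut and Desvillettes [BoD]. The majorants are Tao's frequency envelopes [T]. Section 3 is a direct version, for Lebesgue spaces, of the trace method of Lions and Peetre [LP].

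Apart from elementary inequalities and Plancherel's theorem, we quote only the following result.

**Riesz–Thorin theorem for mixed norms** [BP]. *Suppose that a linear operator is bounded from $L^{a_i}(L^{b_i})$ to $L^{c_i}(L^{e_i})$ with norm $N_i$, for $i=0,1$, where all exponents lie in $[1,\infty]$. Let $0<\lambda<1$, let $1/a=(1-\lambda)/a_0+\lambda/a_1$, and define $b,c,e$ likewise. Then, on simple functions, the operator is bounded from $L^a(L^b)$ to $L^c(L^e)$ with norm at most $N_0^{1-\lambda}N_1^\lambda$.*

## 2. The free flow

Fix $K\in\mathcal S(\mathbb R^D)$ such that $\widehat K=1$ near $\{1/2\le|\xi|\le2\}$ and $\widehat K$ is supported in $\{1/4\le|\xi|\le4\}$. For $w\in\mathcal S(\mathbb R^D)$ and $h\in\mathcal S'(\mathbb R^{2D})$, define
$$
E^w_th(x)=\iint K(x-y-tv)\,w(v)\,h(y,v)\,dy\,dv,\qquad E_t=E_t^\phi .
$$
The kernel is a Schwartz function of $(y,v)$ and depends smoothly on $(t,x)$. So the pairing is a smooth function of $(t,x)$, and convergence of $h$ in $\mathcal S'$ gives pointwise convergence of $E_t^wh$.

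On the kernel, $\partial_t$ acts as $v\cdot\nabla_y$. Hence $v\cdot\nabla_xf=g$ implies $\partial_tE_tf=-E_tg$. Since $E_0f=K*\rho_f$, we get
$$
K*\rho_f=E_tf+\int_0^tE_\tau g\,d\tau\qquad(t\ge0).\tag{1}
$$

Put $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$ for $j\ge1$. Let $[w]=\sup_v(1+|v|)^{D+1}|w(v)|$, which controls every Lebesgue norm of $w$. In the rest of this section, $1\le r\le p\le r'$ and $d=D(1/r-1/p)$.

**Lemma 2.** *For every $j\ge0$,*
$$\int_{I_j}\|E^w_th\|_p\,dt\lesssim 2^{j(1/r-d)}\,[w]\,\|h\|_{r,p}.$$

*Proof.* Normalize $[w]=1$.

*The case $r=1$.* For $t\in I_j$,
$$
\int|K(x-y-tv)w(v)|\,dx\lesssim1,\qquad
\int|K(x-y-tv)w(v)|\,dv\lesssim\min(1,t^{-D})\lesssim2^{-jD}.
$$
By Schur's test, for each fixed $y$ this kernel maps $L^p_v$ to $L^p_x$ with norm $\lesssim2^{-jD/p'}=2^{-jd}$. Minkowski's inequality in $y$ gives $\|E_t^wh\|_p\lesssim2^{-jd}\|h\|_{1,p}$. Now integrate over $I_j$.

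*The case $r=p=2$.* Let hats denote the Fourier transform in $x$. Then
$$\widehat{E^w_th}(\xi)=\widehat K(\xi)\int e^{-itv\cdot\xi}\,w(v)\,\widehat h(\xi,v)\,dv .$$
Write $v=z\,\xi/|\xi|+v'$ with $v'\perp\xi$. Plancherel's theorem in $z$ and Cauchy–Schwarz in $v'$ give
$$
\int_{\mathbb R}|\widehat{E^w_th}(\xi)|^2dt
=\frac{2\pi|\widehat K(\xi)|^2}{|\xi|}\int_{\mathbb R}\Big|\int_{\xi^\perp}w\,\widehat h\,dv'\Big|^2dz
\lesssim\int|\widehat h(\xi,v)|^2dv .
$$
(If $D=1$, there is no $v'$ integral.) Integrating in $\xi$ yields $\int_{\mathbb R}\|E^w_th\|_2^2\,dt\lesssim\|h\|_{2,2}^2$. Cauchy–Schwarz on $I_j$ supplies the factor $2^{j/2}$.

*The case $1<r<2$.* The condition $r\le p\le r'$ says that $(1/r,1/p)$ lies on the segment from $(1/2,1/2)$ to $(1,1/\tilde p)$ for some $\tilde p\in[1,\infty]$. The exponent $1/r-d$ is affine in $(1/r,1/p)$. So Riesz–Thorin, with target $L^1(I_j;L^p_x)$, gives the claim for simple functions. Since $r,p<\infty$, density and Fatou's lemma give it in general. ∎

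To bring in velocity regularity, we use the high-frequency tails of $\phi$. Set $\phi_n=\phi$ for $-1\le n\le5$, and $\widehat{\phi_n}=(1-\psi(2^{6-n}\cdot))\widehat\phi$ for $n\ge6$. Then
$$
\phi-\phi_n\ \text{has spectrum in }\{|\eta|\le2^{n-6}\},\qquad [\phi_n]\lesssim_M2^{-Mn}\ \text{ for every }M.\tag{2}
$$
Indeed, for $n\ge6$ the function $\widehat{\phi_n}$ vanishes on $\{|\eta|\le2^{n-7}\}$, so each of its Schwartz seminorms is $O(2^{-Mn})$.

By (2), $\int\phi\,Q_lh\,dv=\int\phi_l\,Q_lh\,dv$. By Hölder's inequality, its $L^r_x$ norm is $\lesssim2^{-Ml}\|Q_lh\|_{r,p}$. Sum in $l$ and apply Bernstein's inequality. For $h$ with $x$-spectrum in $\{|\xi|\le2\}$, this gives
$$
\|\rho_h\|_m\lesssim\|h\|_{X^\sigma_{r,p,q}}\qquad(r\le m\le\infty,\ \sigma\in\mathbb R,\ 1\le q\le\infty).\tag{3}
$$

Given $\varepsilon>0$, define the *envelope* of $h\in X^\sigma_{r,p,q}$ by
$$c_j=\sum_{l\ge-1}2^{-\varepsilon|j-l|}\,2^{l\sigma}\|Q_lh\|_{r,p}\qquad(j\in\mathbb Z).$$
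Young's inequality and the triangle inequality give
$$
\|c\|_{\ell^q}\lesssim\|h\|_{X^\sigma_{r,p,q}},\qquad c_i\le2^{\varepsilon|i-j|}c_j.\tag{4}
$$

**Lemma 3.** *For every $j\ge0$,*
$$\int_{I_j}\|E_th\|_p\,dt\lesssim2^{j(1/r-d-\sigma)}c_j .$$

*Proof.* Let $t\in I_j$. The function $v\mapsto K(x-y-tv)$ has spectrum in $\{|\eta|\le2^{j+2}\}$, and also in $\{|\eta|\ge2^{j-3}\}$ if $j\ge1$. The symbol of $Q_l$ is supported in $\{|\eta|\le2^{l+1}\}$, and also in $\{|\eta|\ge2^{l-1}\}$ if $l\ge0$.

Put $n=|j-l|$. If $n\ge6$, this spectrum and this support are at distance at least $2^{n-5}$. By (2), $Q_l$ then annihilates $K(x-y-tv)(\phi-\phi_n)(v)$. If $n\le5$, then $\phi=\phi_n$. In both cases $E_tQ_lh=E_t^{\phi_n}Q_lh$, so Lemma 2 and (2) give
$$\int_{I_j}\|E_tQ_lh\|_p\,dt\lesssim2^{j(1/r-d)}\,2^{-M|j-l|}\,\|Q_lh\|_{r,p}.$$
Take $M=|\sigma|+\varepsilon$ and sum in $l$, using that $E_th=\sum_lE_tQ_lh$ pointwise. ∎

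## 3. Unit spatial frequency

Write $X_0=X^\alpha_{r_0,p_0,q_0}$ and $X_1=X^\beta_{r_1,p_1,q_1}$.

**Proposition 4.** *Let $f\in X_0$ have $x$-spectrum in $\{1/2\le|\xi|\le2\}$, and let $g=v\cdot\nabla_xf\in X_1$. For exponents as in Theorem 1(a),*
$$\|\rho_f\|_p\lesssim\|f\|_{X_0}^{1-\theta}\|g\|_{X_1}^\theta .$$
*For exponents as in Theorem 1(b), $\|\rho_f\|_p\lesssim\|g\|_{X_1}$.*

*Proof.* Write $\rho=\rho_f$, so that $K*\rho=\rho$. Let $(F_j)$ and $(G_j)$ be the envelopes of $f\in X_0$ and $g\in X_1$. Take $\varepsilon=\frac12\min(\mu,\nu)$ in case (a) and $\varepsilon=1$ in case (b).

For $j\ge0$, choose $t\in I_j$ at which $\|E_tf\|_{p_0}$ is at most its mean over $I_j$. Formula (1) and Lemma 3 give
$$
\rho=U_j+V_j,\qquad\|U_j\|_{p_0}\lesssim2^{-j\mu}F_j,\qquad\|V_j\|_{p_1}\lesssim\sum_{i=0}^j2^{i\nu}G_i.\tag{5}
$$

In case (b), the sum is $\lesssim\|G\|_{\ell^q}\lesssim\|g\|_{X_1}$, while $2^{-j\mu}F_j\to0$ as $j\to\infty$. This proves the second claim.

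In case (a), the sum is $\lesssim2^{j\nu}G_j$, by (4) and because $\varepsilon<\nu$. For $j<0$, take $U_j=\rho$ and $V_j=0$. Estimate (3) for the space $X^{\alpha-\varepsilon}_{r_0,p_0,1}$, followed by (4), gives $\|\rho\|_{p_0}\lesssim F_0\le2^{-j\mu}F_j$. Thus
$$
\rho=U_j+V_j,\qquad\|U_j\|_{p_0}\lesssim2^{-j\mu}F_j,\qquad\|V_j\|_{p_1}\lesssim2^{j\nu}G_j\qquad\text{for all }j\in\mathbb Z.\tag{6}
$$
If $f=0$, there is nothing to prove. If $g=0$, letting $j\to\infty$ shows that $\rho=0$. So we may assume that all $F_j$ and $G_j$ are positive.

If $p_0=p_1$, then $\|\rho\|_p\lesssim2^{-j\mu}\|f\|_{X_0}+2^{j\nu}\|g\|_{X_1}$. It suffices to choose $j$ with $2^{j(\mu+\nu)}\approx\|f\|_{X_0}/\|g\|_{X_1}$.

If $p_0\ne p_1$, then $q\le p<\infty$. Define $m_j,\lambda_j>0$ by
$$2^{-j\mu}F_j=\lambda_jm_j^{1/p_0},\qquad 2^{j\nu}G_j=\lambda_jm_j^{1/p_1}.$$
Take the quotient of these equations, and their weighted geometric mean. Since $(1-\theta)\mu=\theta\nu$, we obtain
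$$m_j^{1/p_1-1/p_0}=2^{j(\mu+\nu)}\frac{G_j}{F_j},\qquad\lambda_jm_j^{1/p}=F_j^{1-\theta}G_j^\theta .$$
By (4), consecutive terms of the sequence $2^{j(\mu+\nu)}G_j/F_j$ have ratio between $2^{\mu+\nu-2\varepsilon}>1$ and $2^{\mu+\nu+2\varepsilon}$. Hence the intervals $[m_j,Cm_j]$, $j\in\mathbb Z$, cover $(0,\infty)$ for a suitable constant $C$.

By (6) and Chebyshev's inequality, $|\{|\rho|>C'\lambda_j\}|\le m_j$ for a suitable constant $C'$. This also holds when $p_0$ or $p_1$ is infinite. So the decreasing rearrangement $\rho^*$ of $|\rho|$ satisfies $\rho^*(m)\le C'\lambda_j$ for $m\ge m_j$. Therefore
$$
\|\rho\|_p^p=\int_0^\infty\rho^*(m)^p\,dm\lesssim\sum_jm_j\lambda_j^p=\sum_j\big(F_j^{1-\theta}G_j^\theta\big)^p .
$$
Since $\ell^q\subset\ell^p$, Hölder's inequality gives $\|\rho\|_p\lesssim\|F\|_{\ell^{q_0}}^{1-\theta}\|G\|_{\ell^{q_1}}^\theta$. Now apply (4). ∎

## 4. Proof of Theorem 1

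**High frequencies.** For $k\ge0$, apply Proposition 4 to the pair
$$(P_kf)(2^{-k}x,v),\qquad 2^{-k}(P_kg)(2^{-k}x,v).$$
The dilation multiplies an $L^m_x$ norm by $2^{kD/m}$. In case (a) we obtain
$$\|P_k\rho_f\|_p\lesssim\big(2^{kd_0}\|P_kf\|_{X_0}\big)^{1-\theta}\big(2^{k(d_1-1)}\|P_kg\|_{X_1}\big)^\theta .$$
Multiply by $2^{ks}$ and use Hölder's inequality in $k$:
$$
\big\|2^{ks}\|P_k\rho_f\|_p\big\|_{\ell^q(k\ge0)}\lesssim\|f\|^{1-\theta}\|g\|^\theta\le\|f\|+\|g\|.\tag{7}
$$
In case (b) we obtain $2^{k(1+b-d)}\|P_k\rho_f\|_p\lesssim2^{kb}\|P_kg\|_{X_1}$. The $\ell^q$ norm of the right side is at most $\|g\|$.

**Low frequencies.** By (3), for all $m\ge r_0$ and all $M$,
$$\|P_{-1}\rho_f\|_m\lesssim\|P_{-1}f\|_{X^{-M}_{r_0,p_0,q_0}}.\tag{8}$$
For $M=-\alpha$, the right side is $\lesssim\|f\|$. Taking $m=p$ proves (b). It also proves (a) with $\chi\equiv1$ when $p\ge r_0$.

**The cutoff $\chi$.** Define tails $\chi_n$ as in (2). Comparing spectra as in Lemma 3 gives $P_j(\chi P_k\rho_f)=P_j(\chi_{|j-k|}P_k\rho_f)$. Estimate the tail in $L^p$ when $k=-1$, and in $L^\infty$ when $k\ge0$. This gives
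$$
\|P_j(\chi\rho_f)\|_p\lesssim2^{-Mj}\|P_{-1}\rho_f\|_\infty+\sum_{k\ge0}2^{-M|j-k|}\|P_k\rho_f\|_p .
$$
Take $M>|s|$. Young's inequality, (7), and (8) with $m=\infty$ complete the proof of (a).

**Part (c).** Apply (a) with $\beta$ replaced by $\beta-\kappa$, where $\kappa>0$. Then $\nu=\kappa$, $p_0=p_1$ and $p\ge r_0$. As $\kappa\to0$, we have $\theta\to1$ and $s\to1+b-d$. So $s>1+b-d-\delta$ for small $\kappa$. ∎

## 5. The low-frequency term in (b)

We show that $P_{-1}f$ cannot be replaced by $P_{-1}Q_{-1}f$ in (b) when $d<1$. The hypotheses of Theorems 3.5 and 3.6 of [AM] imply $d<1$.

Let $0\ne\phi\in C_c^\infty$. Since $\widehat\phi$ is not compactly supported, there is $H\in\mathcal S$ with spectrum in $\{|\eta|>1\}$ and $\int H\phi\ne0$. Take $0\ne u\in\mathcal S$ with spectrum in $\{|\xi|\le1/2\}$, and set $f_R(x,v)=u(x/R)H(v)$ for $R\ge1$. Then, with constants $c,C>0$,
$$
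Q_{-1}f_R=0,\qquad\|v\cdot\nabla_xf_R\|_{B^{b,\beta}_{r,p,q}}=CR^{D/r-1},\qquad\|\rho_{f_R}\|_{B^{1+b-d}_{p,q}}=cR^{D/p}.
$$
The estimate with $P_{-1}Q_{-1}f$ would give $R^{1-d}\lesssim1$, which fails as $R\to\infty$.

## Appendix. Unweighted averages for $r=1$

This appendix is not needed for Theorem 1. It recovers Theorems 3.1–3.4 of [AM], which concern $\rho=\int f\,dv$.

Let $(r_i,p_i,q_i)=(1,p,q)$ and $b\ge a-1$. Then $d=D/p'$, $\mu=\alpha+d>0$ and $\nu=1-d-\beta$. In the *$B$-version*, $\|f\|$ and $\|g\|$ are as in Theorem 1. In the *$X$-version*, $a=b=0$, $\|f\|=\|f\|_{X_0}$ and $\|g\|=\|g\|_{X_1}$.

**Proposition 5.**

**(i)** *Let $d<1$. In the $B$-version, Theorem 1 holds with $\phi\equiv\chi\equiv1$, and with $\|P_{-1}Q_{-1}f\|_{1,p}$ as the term involving $f$ in (b). In the $X$-version the same is true of (a) and (b), with target space $B^{1-d}_{p,\infty}$ in (b).*

**(ii)** *Let $d$ be unrestricted. Use homogeneous norms, formed with the blocks $\varphi(2^{-k}\cdot)$, $k\in\mathbb Z$, in both variables. If $\nu>0$, then $\|\rho\|_{\dot B^s_{p,q}}\lesssim\|f\|^{1-\theta}\|g\|^\theta$ in both versions. In the $B$-version this also holds for $\nu=0$ and $q=1$, with $\theta=1$.*

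**Meaning of $\rho$.** Let $E_{k,t}$ be the operator of Section 2 with $w\equiv1$ and with $K$ replaced by $K_k=2^{kD}K(2^k\cdot)$. For the inhomogeneous block $k=-1$, take instead $\widehat{K_{-1}}$ equal to $1$ near the unit ball and supported in $\{|\xi|\le2\}$. For $t>0$, only finitely many blocks $Q_lh$ meet the velocity spectrum of the kernel, and $E_{k,t}h$ is the sum of their contributions.

Since $f$ need not be integrable in $v$, we follow [AM, §4] and define the blocks of $\rho$ by Duhamel's formula:
$$P_k\rho=E_{k,t}P_kf+\int_0^tE_{k,\tau}P_kg\,d\tau\qquad(t>0).\tag{9}$$
The right side does not depend on $t$. To see this, repeat the derivation of (1) with the kernel multiplied by $\psi(y/R)$. The extra term in the test function has the same velocity spectrum and is supported in $\{R/2\le|y|\le R\}$. It is bounded in $L^\infty_yL^{p'}_v$, uniformly in $R\ge1$ and locally uniformly in $t>0$. Since $Q_lP_kf\in L^1_yL^p_v$, its contribution vanishes as $R\to\infty$.

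*Proof of Proposition 5.* Schur's test, as in Lemma 2, gives $\|E_{k,t}h\|_p\lesssim t^{-d}\|h\|_{1,p}$.

For the lowest block in (i), take $t=1/4$ in (9). The velocity spectra of the kernels then lie in $\{|\eta|\le1/2\}$, where $\psi=1$. Since $d<1$,
$$\|P_{-1}\rho\|_p\lesssim\|P_{-1}Q_{-1}f\|_{1,p}+\|P_{-1}Q_{-1}g\|_{1,p}.$$

For the other blocks, $Q_lh$ contributes to $E_{k,t}h$ only if $2^l\approx\max(1,2^kt)$ in (i), and only if $2^l\approx2^kt$ in (ii). Let $F^k$ and $G^k$ be the envelopes of $P_kf$ and $P_kg$. Taking $t=2^{j-k}$ in (9) and splitting the time integral dyadically gives
$$2^{-kd}\|P_k\rho\|_p\lesssim2^{-j\mu}F^k_j+2^{-k}\sum_{i\le j}2^{i\nu}G^k_i.$$
In (i), the indices $i,j,k$ are nonnegative, and $d<1$ is used to integrate over $[0,2^{-k}]$. In (ii), they range over $\mathbb Z$.

Letting $j\to\infty$ proves the assertions for $\nu<0$, and those for $\nu=0$ with $q=1$.

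If $\nu>0$, take $\varepsilon<\nu$ and $j=\lfloor(k(1+b-a)+L)/(\mu+\nu)\rfloor$, where $L\in\mathbb R$. By (4),
$$2^{ks}\|P_k\rho\|_p\lesssim2^{-\theta L}\,2^{ka}F^k_j+2^{(1-\theta)L}\,2^{kb}G^k_j .$$
In the $B$-version, use $F^k_j\lesssim\|P_kf\|_{X_0}$ and $G^k_j\lesssim\|P_kg\|_{X_1}$. In the $X$-version, $F^k$ and $G^k$ are dominated by the envelopes of $f$ and $g$, and each $j$ occurs for boundedly many $k$. In both versions, the $\ell^q$ norm in $k$ is therefore
$$\lesssim2^{-\theta L}\|f\|+2^{(1-\theta)L}\|g\|.$$
Take $L=0$ in (i), and optimize over $L$ in (ii). Part (c) follows from (a) as before. ∎
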